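\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{paralist}
\usepackage{times}

\spnewtheorem{fact}{Fact}{\bfseries}{\itshape}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\tuple}[1]{\langle #1 \rangle}
\newcommand{\Obs}{\mathcal{O}}
\newcommand{\obs}{\mathsf{obs}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\acc}{\mathsf{acc}}
\newcommand{\rej}{\mathsf{rej}}
\newcommand{\idle}{\mathsf{idle}}
\newcommand{\alarm}{\mathsf{alarm}}

\title{Short Proofs for Games with a Weak Adversary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle
\pagestyle{plain}

\begin{abstract}
We study three-player graph games in which the strategies are quantified as
$\exists\forall\exists$ and the first two players observe the state only
partially. Chatterjee and Doyen proved that if player~1 is less informed than
player~2, then deciding these games is 2-EXPTIME-complete for parity
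objectives, and EXPSPACE-complete if player~1 is blind. We give shorter proofs
of all four bounds. For the upper bounds we read the game itself as a word
automaton, and obtain an ordinary parity game by two determinizations and one
use of positional determinacy. For the lower bounds we use a game with a single
kind of round, in which player~2 watches one tape cell throughout the play. The
memory bound and the extension to four players follow as well.
\end{abstract}

\section{Introduction}

\noindent{\bf Games with partial observation.}
A reactive system with several components can be modeled as a game on a finite
graph. The components are the players, their implementations are strategies,
and the specification is a parity objective. A component that cannot read all
variables becomes a player who sees the state only up to an equivalence. Such
games are not determined, so the order in which strategies are chosen matters.

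\smallskip\noindent{\bf Weak adversaries.}
Chatterjee and Doyen~\cite{CD14} studied an adversary who is himself partially
informed. Player~1 commits to a strategy, player~2 (the adversary) replies with
a strategy, and player~3 must complete the pair so that the objective holds.
Their main result is the exact complexity of this problem when player~2 sees at
least as much as player~1. We reprove this result. Their separate results on a
perfectly informed player~1 and on stochastic games are not treated here.

\smallskip\noindent{\bf Results.}
The statements are those of~\cite{CD14}; the contribution lies in the proofs.
\begin{compactenum}
\item \emph{Upper bounds.}
For arbitrary parity objectives the problem is in 2-EXPTIME, it is in EXPSPACE
if player~1 is blind, and doubly exponential memory suffices for player~1. The
proof in~\cite{CD14} makes the objective visible to player~2, builds a game on
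knowledge sets, transfers strategies in both directions through two infinite
DAGs using Borel determinacy and K\"onig's lemma, and then calls an algorithm
for two-player partial-observation games. We replace this chain by three short
equivalences. They rely only on the determinization of word automata and on
basic facts about perfect-information parity games.

\item \emph{Lower bounds.}
For reachability objectives the problem is 2-EXPTIME-hard, and it is
EXPSPACE-hard if players~1 and~2 are both blind. The reduction in~\cite{CD14}
has an initialization phase, a window of three tape symbols, phases for
choosing transitions, and a checking phase in which player~2 spells out binary
numbers whose increments are verified. Our game has no phases. The actions of
player~2 are subject to $n$ alternation constraints, and each solution of these
constraints singles out one residue class modulo $2^n$, that is, one cell of a
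circular tape. The game stores the content of that cell, so one equality test
verifies both the initial tape and all updates.
\end{compactenum}

\smallskip\noindent{\bf Related work.}
Berthon et al.~\cite{BMMRV21} decide a much larger class of hierarchical
strategy problems. They translate them into a quantified temporal logic and
then into alternating tree automata, to which they apply
simulation~\cite{MS95}, projection, and narrowing~\cite{KV99}. Carayol,
L\"oding, and Serre~\cite{CLS18} obtain tight bounds for positive reachability
in stochastic games with pure strategies, which corresponds to the reachability
case of our problem.

The ingredients of our proofs are known. Letting a player announce a table of
local choices is the idea behind the simulation theorem~\cite{EJ91,MS95}; it is
used in game form by Fijalkow, Pinchinat, and Serre~\cite{FPS13} and
in~\cite{CD14}. We apply it directly to the states of a deterministic word
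automaton, so that no tree automata are needed. Secretly checking one tape cell
goes back to Reif~\cite{Reif84}, and Rintanen~\cite{Rin04} watches one cell for
a whole computation. Clockwise machines come from Neary and Woods~\cite{NW09}.
Shifts of the ruler sequence serve as addresses in the tiling reduction of
Haase and Pi\'orkowski~\cite{HP26}, who prove EXPSPACE-completeness for the
universal projection of finite automata, a finite-word analogue of the case of
two blind players. The division of labor, with player~2 checking player~1 and
player~3 checking player~2, is that of~\cite{CD14}.

\smallskip\noindent{\bf Organization of the paper.}
Section~\ref{sec:def} defines the games and states the classical facts that we
use. Section~\ref{sec:three} proves the upper and lower bounds, and
Section~\ref{sec:four} derives the result for four players.

\section{Definitions}\label{sec:def}

For a sequence $x=x_0x_1\dots$ we write $x_{<t}$ for the prefix
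$x_0\dots x_{t-1}$. We call a quantity \emph{exponential} if it is at most
$2^{\mathrm{poly}(\ell)}$, and \emph{doubly exponential} if it is at most
$2^{2^{\mathrm{poly}(\ell)}}$, where $\ell$ is the size of the input.

\subsection{Three-player games}

\paragraph{Games and observations.}
A game $G=\tuple{Q,q_0,\delta}$ over finite nonempty action sets $A_1,A_2,A_3$
has a finite set $Q$ of states, an initial state $q_0$, and an explicitly given
transition function $\delta\colon Q\times A_1\times A_2\times A_3\to Q$. Each
player~$i$ has a partition $\Obs_i$ of $Q$ into \emph{observations}, and
$\obs_i(q)$ denotes the block of $q$. He is \emph{blind} if there is one block,
and has \emph{perfect information} if all blocks are singletons. Player~1 is
\emph{less informed} than player~2 if each $o\in\Obs_2$ is contained in a block
of $\Obs_1$. We denote this block by $\bar o$, and extend the notation to
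sequences letter by letter.

\paragraph{Strategies and outcome.}
A strategy of player~$i$ is a function $\sigma_i\colon\Obs_i^*\to A_i$. (We
omit the observation of $q_0$, which is always the same.) The outcome
$\rho^{\sigma_1,\sigma_2,\sigma_3}=q_0q_1\dots$ is obtained as follows: in round
$t\geq0$ player~$i$ plays $\sigma_i(\obs_i(q_1)\dots\obs_i(q_t))$, and
$q_{t+1}$ is the value of $\delta$ on $q_t$ and the three actions.

\paragraph{Objectives.}
The \emph{parity} objective of a priority function $p\colon Q\to\nat$ consists
of the sequences in which the least priority seen infinitely often is even.
After renumbering, all priorities are at most $2|Q|$. We do not assume that any
player can observe them. The \emph{reachability} objective of a target set
consists of the sequences that visit this set. It becomes a parity objective if
we add to the state an unobserved bit that records the visit.

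\paragraph{Decision problem.}
A strategy $\sigma_1$ is \emph{winning} for an objective $\alpha$ if
$\forall\sigma_2\,\exists\sigma_3:\rho^{\sigma_1,\sigma_2,\sigma_3}\in\alpha$.
The \emph{three-player decision problem} asks whether a winning $\sigma_1$
exists.

\subsection{Related models}

\paragraph{Word automata.}
An \emph{automaton} is a finite nondeterministic automaton on infinite words,
with one initial state and with priorities on states. It accepts a word if some
infinite run on it satisfies the parity objective. Deterministic automata have
exactly one successor for every state and letter.

\begin{fact}[Determinization~\cite{Saf88,Pit07}]\label{fact:det}
An automaton with $m$ states and priorities at most $d$ has an equivalent
deterministic automaton whose states are strings of length $\mathrm{poly}(m+d)$
and whose priorities are at most $\mathrm{poly}(m+d)$. Its initial state, the
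priority of a state, and the successor of a state on a letter (given the
original transitions on that letter) are computable in time
$\mathrm{poly}(m+d)$. These bounds do not depend on the alphabet.
\end{fact}

This is Piterman's construction, applied after the usual conversion to a
B\"uchi automaton with $O(m(d+1))$ states.

\paragraph{Parity games.}
A \emph{parity game} is played with perfect information by Even and Odd. It has
a countable set of positions, an initial position, and a bounded priority
function on positions. In every round one designated player picks a move from a
finite nonempty set, the other player answers likewise, and the current
position and the two moves determine the next position. Even wins if the
sequence of positions satisfies the parity objective, and Odd wins otherwise. A
strategy can be viewed as a function of the opponent's moves so far. It is
\emph{positional} if it depends only on the current position and, for the
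player who answers, on the move just made.

\begin{fact}[Positional determinacy~\cite{EJ91,Zie98}]\label{fact:pos}
In every parity game one of the players has a positional winning strategy. The
winner of a finite parity game of size $m$ with priorities at most $d$ can be
computed in time $m^{O(d+1)}$.
\end{fact}

\paragraph{Turing machines.}
We use the standard characterizations of the two complexity classes.

\begin{fact}[\cite{CKS81,Sav70}]\label{fact:tm}
Single-tape Turing machines with exponential space accept exactly the languages
in 2-EXPTIME if they are alternating, and exactly those in EXPSPACE if they are
nondeterministic.
\end{fact}

\section{Three-Player Games with Player 1 Less Informed}\label{sec:three}

We begin with the upper bounds. Since player~3 chooses his strategy last, he
merely selects a path, and so he plays the part of nondeterminism in an
automaton. Determinization removes him, except that someone must still choose
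the observations that player~2 receives. Positional determinacy allows player~1
to make these choices in advance, by announcing a table in every round.

\begin{theorem}[Upper bounds]\label{thm:upper}
For parity objectives and player~1 less informed than player~2, the
three-player decision problem is in 2-EXPTIME, and it is in EXPSPACE if
player~1 is blind. If player~1 has a winning strategy, then he has one with
doubly exponential memory.
\end{theorem}

\begin{proof}
Let $G=\tuple{Q,q_0,\delta}$ be the game and $\alpha$ the parity objective.

\smallskip\noindent\emph{Step 1: the game as an automaton.}
Let $\B$ be the automaton over $A_1\times A_2\times\Obs_2$ that has the states,
initial state, and priorities of $G$, and the transitions
\[
  q\xrightarrow{(a,\,b,\,\obs_2(q'))}q'
  \qquad\text{for } c\in A_3 \text{ and } q'=\delta(q,a,b,c).
\]
Let $\D$ be its determinization, with state set $S$, initial state $s_0$, and
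transition function $\Delta$. For all $\sigma_1$ and $\sigma_2$,
\begin{multline}\label{eq:one}
  \exists\sigma_3:\ \rho^{\sigma_1,\sigma_2,\sigma_3}\in\alpha
  \quad\Longleftrightarrow\\
  \exists o\in\Obs_2^\omega:\ \D\text{ accepts }
  \big(\sigma_1(\bar o_{<t}),\,\sigma_2(o_{<t}),\,o_t\big)_{t\geq0}.
\end{multline}
Indeed, an outcome $q_0q_1\ldots\in\alpha$ is an accepting run of $\B$ on this
word for $o_t=\obs_2(q_{t+1})$. Conversely, the transitions of an accepting run
on this word are witnessed by actions $c_0,c_1,\ldots\in A_3$. By induction on
$t$, this run is the outcome when player~3 plays $c_t$ in round~$t$, which he
can do whatever his observations are.

\smallskip\noindent\emph{Step 2: tables.}
Given $\sigma_1$, define a parity game $P(\sigma_1)$ with positions
$\Obs_1^*\times S$ and initial position $(\varepsilon,s_0)$. Position $(h,s)$
has the priority of $s$. There Odd picks $b\in A_2$, Even answers with
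$o\in\Obs_2$, and the next position is
\[
  \big(h\,\bar o,\ \Delta(s,(\sigma_1(h),b,o))\big).
\]
The strategies of Odd are the functions $\sigma_2\colon\Obs_2^*\to A_2$, and
$\sigma_2$ wins $P(\sigma_1)$ exactly when the right-hand side
of~\eqref{eq:one} fails. Thus $\sigma_1$ is winning in $G$ if and only if Odd
has no winning strategy in $P(\sigma_1)$. A positional strategy of Even maps
each triple $(h,s,b)$ to an observation. We write it as a function
$\varphi\colon\Obs_1^*\to F$, where $F$ is the set of \emph{tables}
$f\colon S\times A_2\to\Obs_2$. By Fact~\ref{fact:pos},
\begin{equation}\label{eq:two}
  \sigma_1\text{ is winning in }G
  \quad\Longleftrightarrow\quad
  \text{some }\varphi\colon\Obs_1^*\to F\text{ wins }P(\sigma_1).
\end{equation}

\smallskip\noindent\emph{Step 3: checking the tables.}
Let $\B'$ be the automaton over $A_1\times F\times\Obs_1$ that has state set
$S$, initial state $s_0$, the priorities of $\D$ increased by one, and the
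transitions
\[
  s\xrightarrow{(a,\,f,\,\bar o)}\Delta(s,(a,b,o))
  \qquad\text{for } b\in A_2 \text{ and } o=f(s,b).
\]
Let $\D'$ be its determinization. For all $\sigma_1$ and $\varphi$,
\begin{multline}\label{eq:three}
  \varphi\text{ wins }P(\sigma_1)
  \quad\Longleftrightarrow\\
  \forall x\in\Obs_1^\omega:\ \D'\text{ rejects }
  \big(\sigma_1(x_{<t}),\,\varphi(x_{<t}),\,x_t\big)_{t\geq0}.
\end{multline}
Indeed, $s_0s_1\dots$ is a run of $\B'$ on this word exactly when
$(x_{<t},s_t)_{t\geq0}$ is a play of $P(\sigma_1)$ in which Even follows
$\varphi$. Since the priorities are shifted, the run is accepting exactly when
Even loses the play.

Now let $H$ be the finite parity game on the states of $\D'$, starting in its
initial state and with its priorities increased by one. In each round Even
picks $(a,f)\in A_1\times F$, Odd answers with $x\in\Obs_1$, and $\D'$ reads
the letter $(a,f,x)$. The strategies of Even are the pairs
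$(\sigma_1,\varphi)$, and such a pair wins $H$ exactly when the right-hand side
of~\eqref{eq:three} holds. By~\eqref{eq:two}, player~1 has a winning strategy
in $G$ if and only if Even wins $H$.

\smallskip\noindent\emph{Complexity.}
By Fact~\ref{fact:det}, $\D$ has exponential size and polynomial priorities.
Hence a letter $(a,f,x)$ has exponential length, and the transitions of $\B'$
on it can be listed in exponential time. By Fact~\ref{fact:det} again, the
states of $\D'$ have exponential length, its priorities are exponential, and
each transition is computable in exponential time. So $H$ has doubly
exponential size and exponential priorities, and Fact~\ref{fact:pos} solves it
in doubly exponential time. A positional winning strategy of Even in $H$ gives
a winning $\sigma_1$ whose memory is the state of $\D'$.

If player~1 is blind, then Odd has only one move in $H$. Even then wins if and
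only if some reachable position of even priority lies on a cycle that contains
no smaller priority. The path and the cycle can be guessed step by step, while
storing two positions and one letter. This takes nondeterministic exponential
space, so the problem is in EXPSPACE by Fact~\ref{fact:tm}.
\qed
\end{proof}

For the lower bounds we use machines in which the position of the head depends
only on the time. A \emph{clockwise machine} $M$ has a finite state set $R$
containing $r_0$, $\acc$, and $\rej$, a tape alphabet $\Gamma$ with a blank
$\#$, finite nonempty sets $E$ and $U$ of existential and universal choices, a
number $n\geq1$ written in unary, and a transition function
\[
  \tau\colon R\times\Gamma\times E\times U\to R\times\Gamma
\]
that never leaves $\acc$ and never leaves $\rej$. The tape has $2^n$ cells, all
initially blank. Sequences $e\in E^\omega$ and $u\in U^\omega$ determine a run.
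In step $t\geq0$ the machine is in state $r_t$ and reads the symbol $y_t$ in
cell $t\bmod 2^n$; the pair $\tau(r_t,y_t,e_t,u_t)$ gives $r_{t+1}$ and the new
content of that cell. The machine \emph{accepts} if there is a function
$\eta\colon U^*\to E$ such that, for every $u\in U^\omega$, the run with
$e_t=\eta(u_{<t})$ reaches $\acc$.

\begin{lemma}\label{lem:clockwise}
Deciding whether a clockwise machine accepts is 2-EXPTIME-hard, and it is
EXPSPACE-hard when $|U|=1$.
\end{lemma}

\begin{proof}
Take a machine as in Fact~\ref{fact:tm} and an input $w$. By storing $w$ in the
finite control, we may assume that the machine starts on a blank tape. It stays
within $2^n$ cells for some $n$ polynomial in $|w|$, and we join these cells
into a circle. We may also assume that every step offers two (possibly equal)
transitions, each moving left or right, and that on halting the machine moves
right forever in $\acc$ or $\rej$. Let $E=\{0,1\}$ select the transition in
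existential states, and $U=\{0,1\}$ in universal states. For a nondeterministic
machine take $|U|=1$.

It remains to remove left moves. Instead of writing $\gamma$ and moving left,
write a fresh marker and move right, carrying $\gamma$ and the new state in the
finite control. At each unmarked cell, exchange the carried symbol with the
content of the cell and move right, ignoring both choices. On returning to the
marker, treat the carried symbol as the content of the marked cell and resume.
The whole tape has now been rotated one cell to the right under the head, which
has the effect of a left move. The construction takes polynomial time.
\qed
\end{proof}

Call a sequence $v\in\{0,\dots,n\}^\omega$ a \emph{ruler} if for every $i<n$,
after the letters smaller than $i$ are deleted, the letters equal to $i$
alternate with the letters greater than $i$. Either kind may come first. For
example, $(0\,1\,0\,2)^\omega$ and $(1\,0\,2\,0)^\omega$ are rulers for $n=2$.
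We say that $v$ \emph{selects} cell $j\in\{0,\dots,2^n-1\}$ if
$\{t\mid v_t=n\}=j+2^n\nat$.

\begin{lemma}\label{lem:ruler}
Every ruler selects a cell, and every cell is selected by a ruler.
\end{lemma}

\begin{proof}
Let $T_i=\{t\mid v_t\geq i\}$, so that $T_0=\nat$. The condition for $i$ says
that $T_{i+1}$ consists of every other element of $T_i$, starting with the
first or the second. By induction, each $T_i$ of a ruler is a full residue
class modulo $2^i$ in $\nat$. Conversely, given $j$, let $v_t$ be the largest
$i\leq n$ such that $2^i$ divides $t-j$. Then $T_i$ is the residue class of $j$
modulo $2^i$ for all $i\leq n$, so $v$ is a ruler that selects $j$.
\qed
\end{proof}

\begin{theorem}[Lower bounds]\label{thm:lower}
For reachability objectives and player~1 less informed than player~2 (even with
$\Obs_1=\Obs_2$), the three-player decision problem is 2-EXPTIME-hard. It is
EXPSPACE-hard when players~1 and~2 are both blind.
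\end{theorem}

\begin{proof}
Given a clockwise machine $M$, we construct a game in which one round simulates
one step. Player~1 makes the existential choice and claims which symbol is
read. Player~2 makes the universal choice and emits a letter of a ruler, which
selects the cell where claims are tested. Player~3 checks that these letters do
form a ruler. Formally,
\begin{gather*}
  A_1=\Gamma\times E,\qquad A_2=U\times\{0,\dots,n\},\qquad
  A_3=\{0,\dots,n-1\},\\
  Q=R\times\Gamma\times U\times
  \big(\{\idle,\alarm\}\cup(A_3\times\{0,1\})\big).
\end{gather*}
A state $(r,z,u,m)$ holds the state of the machine, the content of the selected
cell, the last universal choice, and a monitor. The initial state is
$(r_0,\#,u,\idle)$ for an arbitrary $u$. The target consists of the states with
$r=\acc$ or $m=\alarm$. Players~1 and~2 observe the third component and nothing
else, so both are blind if $|U|=1$. The observations of player~3 are arbitrary.

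On actions $(\gamma,e)$, $(u,v)$, and $c$, the third component becomes $u$. Let
$(r',\gamma')=\tau(r,\gamma,e,u)$, and let $[v>i]$ be $1$ if $v>i$ and $0$
otherwise. The other components change as follows:
\begin{align*}
  (r,z)&\mapsto
  \begin{cases}
    (r',z)       & \text{if } v<n,\\
    (r',\gamma') & \text{if } v=n \text{ and } \gamma=z,\\
    (\rej,z)     & \text{if } v=n \text{ and } \gamma\neq z;
  \end{cases}\\
  m&\mapsto
  \begin{cases}
    (c,[v>c])    & \text{if } m=\idle \text{ and } v\geq c,\\
    (i,1-\beta)  & \text{if } m=(i,\beta),\ v\geq i,
                   \text{ and } [v>i]\neq\beta,\\
    \alarm       & \text{if } m=(i,\beta),\ v\geq i,
                   \text{ and } [v>i]=\beta,\\
    m            & \text{otherwise.}
  \end{cases}
\end{align*}
The game is built in polynomial time. By Lemma~\ref{lem:clockwise}, it suffices
to show that $M$ accepts if and only if player~1 has a winning strategy.

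Players~1 and~2 see only the past universal choices. Hence $\sigma_1$ and
$\sigma_2$ determine their actions $(\gamma_t,e_t)$ and $(u_t,v_t)$ in all
rounds, independently of $\sigma_3$. Let $r_t$ and $y_t$ be the states and the
symbols read in the run of $M$ under $e$ and $u$. We make two observations.
\begin{compactenum}[(a)]
\item \emph{Player~3 can bring the monitor to $\alarm$ if and only if $v$ is
not a ruler.} An alarm exhibits a failure of alternation for some $i$.
Conversely, if alternation fails for $i$, then always playing $i$ raises the
alarm. This holds even if $r$ has already become $\rej$, since the monitor
ignores $r$.

\item \emph{If $v$ selects cell $j$ and $\gamma_{<t}=y_{<t}$, then at the start
of round $t$ we have $r=r_t$, and $z$ is the content of cell $j$ before step
$t$.} This holds for $t=0$. Suppose that it holds for $t$ and that
$\gamma_t=y_t$. Then the game applies $\tau$ to the same arguments as $M$. If
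$v_t<n$, the head is not on cell $j$, and neither $z$ nor that cell changes. If
$v_t=n$, the head is on cell $j$, so $z=y_t=\gamma_t$, and both $z$ and the
cell receive $\gamma'$. In both cases $r$ becomes $r_{t+1}$.
\end{compactenum}

Suppose that $M$ accepts by means of $\eta$. Player~1 plays
$(y_t,\eta(u_{<t}))$ in round $t$. This is a strategy, because $\eta$ and
$u_{<t}$ determine $y_t$. Consider any $\sigma_2$. If $v$ is not a ruler, then
player~3 reaches the target by~(a). Otherwise $v$ selects a cell by
Lemma~\ref{lem:ruler}, so by~(b) the first component follows the run of $M$ and
reaches $\acc$.

Suppose that $M$ does not accept, and consider any $\sigma_1$. Its second
component is a function $\eta\colon U^*\to E$, so there is a sequence
$u\in U^\omega$ for which the run avoids $\acc$. Together with $\sigma_1$, this
sequence fixes all $\gamma_t$ and $y_t$. Let $t$ be the first round with
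$\gamma_t\neq y_t$ and let $j=t\bmod 2^n$; if there is no such round, let
$j=0$. Player~2 plays $u$ and a ruler that selects $j$
(Lemma~\ref{lem:ruler}). By~(a), no strategy of player~3 raises the alarm.
By~(b), the first component follows the run of $M$, either forever or until the
start of round $t$. In the latter case $v_t=n$ and $z=y_t\neq\gamma_t$, so the
first component becomes $\rej$ and stays there. In both cases the target is
never visited, and $\sigma_1$ is not winning.
\qed
\end{proof}

Since reachability reduces to parity, Theorems~\ref{thm:upper}
and~\ref{thm:lower} give 2-EXPTIME-completeness for both objectives, and
EXPSPACE-completeness when player~1 is blind.

\section{Four-Player Games}\label{sec:four}

Add a player~4 with action set $A_4$, and let $\delta$ depend on all four
actions. The \emph{four-player decision problem} asks whether
$\exists\sigma_1\,\forall\sigma_2\,\exists\sigma_3\,\forall\sigma_4:
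\rho^{\sigma_1,\sigma_2,\sigma_3,\sigma_4}\in\alpha$. As in~\cite{CD14}, we
merge player~4 into player~2. The argument is that of Step~2 above.

\begin{theorem}\label{thm:four}
If player~1 is less informed than player~2, and players~3 and~4 have perfect
information, then the four-player decision problem for parity objectives is
2-EXPTIME-complete.
\end{theorem}

\begin{proof}
Hardness is the case $|A_4|=1$. For membership, let $K$ be the set of tables
$g\colon Q\times A_3\to A_4$. From the given game $G$, form the three-player
game $G'$ in which player~2 has action set $A_2\times K$ and
$\delta'(q,a,(b,g),c)=\delta(q,a,b,c,g(q,c))$. A strategy of player~2 in $G'$
is a pair $(\sigma_2,\psi)$ with $\psi\colon\Obs_2^*\to K$.

Fix $\sigma_1$ and $\sigma_2$, and consider the parity game on
$\Obs_2^*\times Q$ that starts in $(\varepsilon,q_0)$ and has the priorities of
$G$. In $(h,q)$ Even picks $c\in A_3$, Odd answers with $c'\in A_4$, and the
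next position is $(h\,\obs_2(q'),q')$, where
$q'=\delta(q,\sigma_1(\bar h),\sigma_2(h),c,c')$. By Fact~\ref{fact:pos} there
are two cases. If Even has a positional winning strategy, then it defines a
strategy $\sigma_3$ that ensures $\alpha$ against every $\sigma_4$ in $G$ and
against every $\psi$ in $G'$. If Odd has one, then it is a function $\psi$ that
defeats every $\sigma_3$ in $G'$. In $G$, each $\sigma_3$ is then defeated by
the strategy $\sigma_4$ that replays the answers of $\psi$ to $\sigma_3$.

Thus $\exists\sigma_3\,\forall\sigma_4$ in $G$ is equivalent to
$\forall\psi\,\exists\sigma_3$ in $G'$, and the two games have the same answer.
The game $G'$ has the same states as $G$ and exponentially many actions. Since
the bounds of Fact~\ref{fact:det} do not depend on the alphabet, the automaton
$\D$ and each table $f$ in the proof of Theorem~\ref{thm:upper} still have size
exponential in that of $G$. The rest of the analysis is unchanged.
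\qed
\end{proof}

\end{document}
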